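\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Geodesic flowers on non-compact manifolds]{A short proof of the existence of geodesic flowers on manifolds with locally convex ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A geodesic flower is a bouquet of finitely many geodesic loops whose outgoing unit tangent vectors at the common base point add up to zero. Chambers, Liokumovich, Nabutovsky and Rotman showed that a complete non-compact Riemannian manifold with locally convex ends contains a non-trivial one.

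We give a short proof of their theorem. It uses a double complex and the gradient flow of a smooth function on a finite-dimensional manifold.
\end{abstract}

\maketitle

\section{Main results.}

The following class of manifolds was introduced by G.~R.~Chambers, Y.~Liokumovich, A.~Nabutovsky and R.~Rotman in \cite{CLNR}.

\begin{definition}\label{def:ends}
A complete non-compact Riemannian manifold $M$ has {\it locally convex ends} if there are $\delta>0$ and pairwise disjoint closed connected piecewise smooth hypersurfaces $\Sigma_1,\dots,\Sigma_e$ whose complement is a disjoint union of open sets $M_0,\dots,M_e$ with the following properties:
\begin{enumerate}
\item The {\it core} $M_0$ is bounded, and $\partial M_0=\bigcup_i\Sigma_i$;
\item For $i\geq1$ the set $M_i$ is unbounded, and $\partial M_i=\Sigma_i$;
\item A minimizing geodesic of length less than $\delta$ with both endpoints on $\Sigma_i$ lies in $M_i\cup\Sigma_i$.
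\end{enumerate}
\end{definition}

Throughout, $M$ is connected and has dimension $n\geq2$. (This is implicit in \cite{CLNR}: the real line contains no non-constant geodesic loop.)

By the theorem of Lyusternik and Fet, every closed Riemannian manifold carries a non-constant periodic geodesic. It is conjectured in \cite{CLNR} that so does every manifold with locally convex ends. What is proved there is the existence of a more general stationary object. A {\it geodesic flower} consists of finitely many geodesic loops, not necessarily distinct, with a common base point. Each non-constant loop has two unit tangent vectors pointing away from the base point, and the sum of all these vectors is required to vanish. The flower is {\it non-trivial} if some loop is non-constant.

Our purpose is to give a simpler proof of the main theorem of \cite{CLNR}:

\begin{theorem}\label{thm:main}
Every complete non-compact Riemannian manifold with locally convex ends contains a non-trivial geodesic flower.
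\end{theorem}

Call $A\subset M$ {\it $\delta$-convex} if it contains every minimizing geodesic of length less than $\delta$ whose endpoints are in $A$. Our argument needs no regularity of the boundary of the core, and it proves a little more:

\begin{theorem}\label{thm:general}
Let $U$ be a non-empty bounded open subset of a complete Riemannian manifold $M$. If $A=M\setminus U$ is $\delta$-convex for some $\delta>0$, then some non-trivial geodesic flower meets $\bar U$.
\end{theorem}

For surfaces the conjecture follows from the work of G.~Thorbergsson \cite{T} and V.~Bangert \cite{B}. In higher dimensions A.~Dey \cite{D} proved it under additional topological assumptions, by applying Birkhoff shortening to the free loop space of $M$ relative to that of $A$. His assumptions do not cover Theorem~\ref{thm:main}, and we make no claim about the conjecture. Length bounds for geodesic nets and flowers on closed manifolds are given in \cite{NR}, \cite{R1}, \cite{R2}. I.~Beach \cite{Be} recently bounded the length of the flower in Theorem~\ref{thm:main} when $M$ has finite volume, using the fillings constructed in \cite{CLNR}.

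The proof in \cite{CLNR} combines M.~Gromov's extension method \cite{G} with Rotman's filling of {\it cages}, that is, of maps of $1$-skeleta of simplices. The core is triangulated and coned off, and the ends are compactified. All cages of bounded length are then filled by simplices, compatibly with faces and with controlled discontinuities. The fillings come from a shortening flow on flowers, adapted from \cite{NR}. Length is not smooth where a petal collapses, so this flow is patched together from vector fields defined near the different strata of degenerate flowers, and it alternates with Birkhoff deformations.

From \cite{CLNR} we keep the obstruction in $H_n(M,A)$, the use of cages and their reduction to flowers, and the observation that shortening preserves the ends. The two main constructions are replaced as follows.
\begin{itemize}
\item No cage is filled. We compute the homology of a double complex in two ways. As a result only one relative cycle of flowers has to be deformed at a time, and the deformations need not be compatible with one another.
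\item Length is replaced by $\sum_j h(E_j)$, where $E_j$ is the energy of the $j$th petal and $h$ is the square root, smoothed near zero. This function is smooth even where petals collapse. Since non-constant geodesic loops cannot be very short, its critical points still satisfy the exact balancing condition. An ordinary gradient flow therefore suffices.
\end{itemize}
The tools are classical: the double complex of a simplicial space (cf.\ \cite{S}), broken geodesics as in \cite[\S16]{M}, and Nagumo's criterion for flow-invariant sets \cite{N}, \cite{Br}, whose short proof we include. No result of \cite{CLNR} is used.

\section{An obstruction in relative homology.}

We first check that Theorem~\ref{thm:general}, with $U=M_0$, implies Theorem~\ref{thm:main}. Decrease $\delta$ until it is smaller than the distances between the compact sets $\Sigma_i$. Suppose that a minimizing geodesic of length less than $\delta$ with endpoints in $A=M\setminus M_0$ enters $M_0$. A maximal subarc in $M_0$ has its endpoints on $\partial M_0$, hence on the same $\Sigma_i$. This contradicts condition (3) of Definition~\ref{def:ends}. So $A$ is $\delta$-convex.

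From now on $M$, $U$, $A$ and $\delta$ are as in Theorem~\ref{thm:general}. We use the following notation:
\begin{itemize}
\item $H_*$ is singular homology with $\Z_2$ coefficients;
\item $\Gamma_p$ is the $1$-skeleton of the standard simplex $\Delta^p$;
\item $R_m$ is the wedge of $m$ circles, and $o$ is its vertex;
\item $X^\Gamma$ is the space of continuous maps from a finite graph $\Gamma$ to a metric space $X$, with the uniform topology;
\item $\iota_\Gamma:(M,A)\to(M^\Gamma,A^\Gamma)$ is the inclusion of the constant maps.
\end{itemize}

\begin{lemma}\label{lem:nonzero}
$H_n(M,A)\neq0$.
\end{lemma}

\begin{proof}
Let $x\in U$. As $\bar U$ is compact, some class in $H_n(M,M\setminus\bar U)$ restricts to the generator of $H_n(M,M\setminus\{x\})=\Z_2$ (see \cite[Lemma 3.27]{H}). This restriction factors through $H_n(M,A)$.
\end{proof}

The plan is to contradict this lemma. We will show that $H_n(M,A)=0$ if the maps $\iota_\Gamma$ induce isomorphisms in homology for connected $\Gamma$, and that they do so unless a non-trivial geodesic flower meets $\bar U$.

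\section{Cages and their homology.}

\subsection{The double complex of cages.}
We need one standard algebraic fact \cite[\S5.6]{W}. Let $D=(D_{p,q})_{p,q\geq0}$ be a double complex of $\Z_2$-vector spaces, with commuting differentials $\partial'$ and $\partial''$ that lower $p$ and $q$ respectively. Write $H_k(D)$ for the homology of the total complex $\bigl(\bigoplus_{p+q=k}D_{p,q},\ \partial'+\partial''\bigr)$.

\smallskip
\noindent$(*)$ {\it Take the homology of $D$ with respect to either differential, and then with respect to the other one. If the resulting groups vanish for all $p>0$, then $H_k(D)$ is isomorphic to the resulting group in position $(0,k)$.}
\smallskip

In both of our applications the second step concerns a complex in which all terms equal one vector space $G$, and the differential in degree $k\geq1$ is a sum of $k+1$ identity maps:
\begin{equation}\label{eq:constant}
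G\xleftarrow{\ 0\ }G\xleftarrow{\ \mathrm{id}\ }G\xleftarrow{\ 0\ }G\xleftarrow{\ \mathrm{id}\ }\cdots.
\end{equation}
Its homology is $G$ in degree $0$ and vanishes in all other degrees.

For a space $X$ let $D_{p,q}(X)$ be the $\Z_2$-vector space whose basis is the set of continuous maps $\Gamma_p\times\Delta^q\to X$. Let $\partial'$ be the sum of the restrictions to the $p+1$ faces $\Gamma_{p-1}\subset\Gamma_p$, and $\partial''$ the sum of the restrictions to the $q+1$ faces $\Delta^{q-1}\subset\Delta^q$. (They are zero for $p=0$ and $q=0$ respectively.) This defines a double complex $D(X)$.

\begin{lemma}\label{lem:acyclic}
$H_k(D(X))=0$ for every $X$ and every $k\geq1$.
\end{lemma}

\begin{proof}
Fix $q$ and choose a point in each path component of $X$. For each singular simplex $\sigma:\Delta^q\to X$ choose a homotopy $\eta_\sigma$ from the constant map at the chosen point of its component to $\sigma$. No continuity in $\sigma$ is required.

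Let $f:\Gamma_p\times\Delta^q\to X$ be continuous. Its restrictions $\sigma_0,\dots,\sigma_p$ to the vertices of $\Gamma_p$ lie in one path component. The graph $\Gamma_{p+1}$ is obtained from $\Gamma_p$ by joining a new initial vertex to all the old ones. Extend $f$ to a map $cf:\Gamma_{p+1}\times\Delta^q\to X$ by using $\eta_{\sigma_0},\dots,\eta_{\sigma_p}$ over the new edges. For $p\geq1$ the faces of $cf$ are $f$ and the maps $cf'$, where $f'$ runs over the faces of $f$. That is,
\[
\partial'cf=f+c\,\partial'f .
\]
So the $\partial'$-homology vanishes for $p\geq1$. For $p=0$ it has as a basis the homotopy classes of maps $\Delta^q\to X$, and so it equals $H_0(X)$. Each face of $\Delta^q$ induces the identity of $H_0(X)$. Thus $\partial''$ induces the complex \eqref{eq:constant} with $G=H_0(X)$, and the lemma follows from $(*)$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
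If $\iota_{\Gamma_p}$ induces an isomorphism in homology for every $p$, then $H_n(M,A)=0$.
\end{proposition}

\begin{proof}
Put $D=D(M)/D(A)$. Since $n\geq2$, Lemma~\ref{lem:acyclic} and the exact sequence
\[
H_n(D(M))\longrightarrow H_n(D)\longrightarrow H_{n-1}(D(A))
\]
give $H_n(D)=0$.

For fixed $p$, on the other hand, $(D_{p,*},\partial'')$ is the singular chain complex of the pair $(M^{\Gamma_p},A^{\Gamma_p})$. By assumption $\iota_{\Gamma_p}$ identifies its $q$th homology group with $H_q(M,A)$. A constant map restricts to the same constant on each face of $\Gamma_p$, so each face induces the identity of $H_q(M,A)$. Thus $\partial'$ induces the complex \eqref{eq:constant} with $G=H_q(M,A)$, and $(*)$ gives $H_n(D)\cong H_n(M,A)$.
\end{proof}

\subsection{Replacing cages by flowers.}
An element of $M^{R_m}$ will be called a {\it flower}, and its restrictions to the $m$ circles its {\it petals}. Section~\ref{sec:flow} contains the proof of the following statement.

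\begin{proposition}\label{prop:flow}
If no non-trivial geodesic flower with at most $m$ petals meets $\bar U$, then $\iota_{R_m}$ induces an isomorphism in homology.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that no non-trivial geodesic flower meets $\bar U$. Collapsing a spanning tree gives a homotopy equivalence $\Gamma_p\to R_m$, where $m=p(p-1)/2$. Precomposition never enlarges the image of a map, so we obtain a homotopy equivalence of pairs $(M^{R_m},A^{R_m})\to(M^{\Gamma_p},A^{\Gamma_p})$. It carries $\iota_{R_m}$ to $\iota_{\Gamma_p}$. Propositions~\ref{prop:flow} and~\ref{prop:vanishing} now give $H_n(M,A)=0$, contrary to Lemma~\ref{lem:nonzero}.
\end{proof}

\noindent{\bf Remark.} As in \cite{CLNR}, only flowers with at most $n(n+1)/2$ petals are needed. Indeed, $H_n(D)$ does not change if for $p>n+1$ we keep only those generators that are constant in the $\Gamma_p$ variable. For this subcomplex the second half of the proof of Proposition~\ref{prop:vanishing} uses the hypothesis only for $p\leq n+1$.

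\section{A gradient flow on spaces of flowers.}\label{sec:flow}

Here we prove Proposition~\ref{prop:flow}. We may assume that $m\geq1$, and we write $R=R_m$. Evaluation at $o$ is a left inverse of $\iota_R$, so only surjectivity in homology has to be shown. Let $z$ be a relative cycle of $(M^R,A^R)$, and let $Z\subset M^R$ be the compact set covered by its simplices. Call a deformation of a subset of $M^R$ {\it admissible} if flowers that start in $A^R$ stay in $A^R$. An admissible deformation of $Z$ does not change the class of $z$. Our aim is to represent this class by constant flowers.

\subsection{Polygons.}
Parametrize each circle of $R$ by $[0,1]$, starting at $o$, and cut it into $N$ equal arcs. An {\it $N$-polygon} is a flower that maps each arc to a geodesic of constant, possibly zero, speed. These geodesics are its {\it sides}, and their endpoints are its {\it vertices}. The energy of its $j$th petal is
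\[
E_j=N\sum(\text{length of a side})^2,
\]
where the sum is over the sides of that petal. Hence
\begin{equation}\label{eq:bounds}
\text{the $j$th petal has length $\leq\sqrt{E_j}$, and each of its sides has length $\leq\sqrt{E_j/N}$.}
\end{equation}
An $N$-polygon is also a $kN$-polygon for every positive integer $k$, with the same energies.

The maps in $Z$ are equicontinuous and take values in one compact subset of $M$. So for large $N_0\geq3$ each $x\in Z$ has a unique inscribed $N_0$-polygon $\hat x$ with minimizing sides. It depends continuously on $x$ and is uniformly as close to $x$ as we wish. Move $x(s)$ to $\hat x(s)$ along the minimizing geodesic, for all $s\in R$ at once. For large $N_0$ this deformation is admissible by $\delta$-convexity. We may therefore assume that $Z$ consists of $N_0$-polygons with bounded energies.

Now choose, in this order:
\begin{itemize}
\item a number $L\geq1$ such that $\sum_j(1+\sqrt{E_j})\leq L$ on $Z$;
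\item a smooth compactly supported function $\chi:M\to[0,1]$ that equals $1$ on the closed $L$-neighbourhood of $\bar U$ and at the base points of all flowers in $Z$;
\item a bounded open set $W\subset M$ containing the closed $L$-neighbourhood of $\supp\chi$;
\item a positive $r<\min\{1,\delta\}$ that is less than the injectivity radius of $M$ at each point of $W$;
\item a multiple $N$ of $N_0$ such that $L/\sqrt N<r$.
\end{itemize}
Let $P\subset M^R$ be the set of $N$-polygons with all vertices in $W$ and all sides shorter than $r$. Listing the vertices identifies $P$ with an open subset of a finite product $M\times\dots\times M$. We give $P$ the product metric. The functions $E_j$ are smooth on $P$.

\subsection{A smooth substitute for length.}
Fix a smooth function $h:[0,\infty)\to[0,\infty)$ such that
\[
h(0)=0,\qquad h'>0,\qquad h(s)=\sqrt s\ \text{ for } s\geq r^2,
\]
and define a smooth function on $P$ by
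\[
F=\sum_{j=1}^m h(E_j).
\]
Let $x\in P$, and let $v,w$ be adjacent subdivision points of $R$, joined by an arc of the circle with number $j(vw)$. The corresponding side of $x$ leaves $x(v)$ with velocity $\xi_{vw}=N\exp_{x(v)}^{-1}x(w)$. The gradient of $\operatorname{dist}(\cdot,x(w))^2$ at $x(v)$ is $-2\exp_{x(v)}^{-1}x(w)$. So the component of $-\nabla F$ at the vertex $x(v)$ is
\begin{equation}\label{eq:gradient}
-\nabla_vF=\sum_{w\text{ adjacent to }v}2h'(E_{j(vw)})\,\xi_{vw}.
\end{equation}

\begin{lemma}\label{lem:critical}
A critical point $x\in P$ of $F$ with $F(x)>0$ is a non-trivial geodesic flower.
\end{lemma}

\begin{proof}
For $v\neq o$ the sum \eqref{eq:gradient} has two terms with the same positive coefficient, so the two vectors $\xi_{vw}$ are opposite. Hence each petal is a geodesic loop. If $\ell_j$ is the length of the $j$th petal, then its speed is $\ell_j$ and $E_j=\ell_j^2$.

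Now take $v=o$. Constant petals contribute nothing to \eqref{eq:gradient}. A non-constant geodesic loop at $x(o)\in W$ has length $\ell_j>r$, and therefore $2h'(E_j)=1/\ell_j$. Such a petal contributes exactly its two outgoing unit tangent vectors. So $\nabla_oF=0$ is the balancing condition. Finally, some petal is non-constant because $F(x)>0$.
\end{proof}

\subsection{The flow.}
Put
\[
Q=\{x\in P:\ F(x)\leq L,\ x(o)\in\supp\chi\},\qquad V(x)=-\chi(x(o))\,\nabla F(x).
\]
On $Q$ we have $h(E_j)\leq L=h(L^2)$, so $E_j\leq L^2$. By \eqref{eq:bounds} all sides then have length at most $L/\sqrt N<r$, and all vertices lie in the closed $L$-neighbourhood of $\supp\chi$, which is a compact subset of $W$. Hence $Q$ is compact. The same bounds hold on $Z$, and $h(s)\leq1+\sqrt s$ for all $s$, so $Z\subset Q$.

The function $F$ does not increase along trajectories of $V$, and $V$ vanishes wherever $\chi(x(o))=0$. Therefore $V$ generates a flow $\Phi_t:Q\to Q$, defined for all $t\geq0$.

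\begin{lemma}\label{lem:invariant}
If $x\in Q\cap A^R$, then $\Phi_t(x)\in A^R$ for all $t\geq0$.
\end{lemma}

\begin{proof}
The set $C=P\cap A^R$ is closed in $P$. Since $r<\delta$, it consists of those polygons in $P$ whose vertices all lie in $A$.

We claim that for each $y\in C$ there is a smooth curve $\gamma:[0,\epsilon)\to P$ with values in $C$ such that $\gamma(0)=y$ and $\gamma'(0)=V(y)$. Let $b$ be a vertex of $y$. By \eqref{eq:gradient} the component of $V(y)$ at $b$ is $\sum_{i=1}^k a_i\exp_b^{-1}b_i$, where $a_i\geq0$ and $b_1,\dots,b_k\in A$ are the adjacent vertices. Slide $b$ towards each of them in turn:
\[
\beta_0(s)=b,\qquad \beta_i(s)=\exp_{\beta_{i-1}(s)}\bigl(s\,a_i\exp_{\beta_{i-1}(s)}^{-1}b_i\bigr).
\]
For small $s\geq0$ all these points are in $A$ by $\delta$-convexity. Also $\beta_i(0)=b$ and $\beta_i'(0)=\beta_{i-1}'(0)+a_i\exp_b^{-1}b_i$. The curves $\beta_k$, one for each vertex of $y$, form the required curve $\gamma$.

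The rest is Nagumo's argument. Let $x_t=\Phi_t(x)$, and suppose that $x_{t_0}\in C$. Work in a chart of $P$ around $x_{t_0}$ in which $V$ has a Lipschitz constant $\lambda$. For $t$ near $t_0$ let $u(t)$ be the Euclidean distance from $x_t$ to $C$. It is attained at some $y\in C$. With $\gamma$ as above, we get for $s\downarrow0$
\[
u(t+s)\leq|x_{t+s}-\gamma(s)|\leq|x_t-y|+s\,|V(x_t)-V(y)|+o(s)\leq(1+\lambda s)\,u(t)+o(s).
\]
So the continuous function $e^{-\lambda t}u(t)$ has non-positive upper right derivative, and hence does not increase. As $u(t_0)=0$, the trajectory stays in $C$ for some time after $t_0$. Since $C$ is closed, it stays there for all time.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:flow}]
Consider the compact set
\[
K=\{x\in Q:\ F(x)\geq r/2\ \text{ and the image of $x$ meets }\bar U\}.
\]
On $K$ we have $\chi(x(o))=1$. By Lemma~\ref{lem:critical} and our hypothesis, $K$ contains no critical point of $F$. So $|\nabla F|^2\geq\epsilon$ on $K$ for some $\epsilon>0$. Fix $T>L/\epsilon$. We claim that
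\begin{equation}\label{eq:alternative}
\Phi_T(Q)\subset A^R\cup\{F<r/2\}.
\end{equation}
Indeed, suppose that $\Phi_T(x)$ is in neither set. By Lemma~\ref{lem:invariant} and the monotonicity of $F$, the same is true of $\Phi_t(x)$ for all $t\in[0,T]$. So this part of the trajectory lies in $K$, and $F(\Phi_T(x))\leq L-\epsilon T<0$, which is impossible.

The flow is admissible by Lemma~\ref{lem:invariant}, so we may replace $z$ by its image under $\Phi_T$. Subdivide $z$ barycentrically until each simplex lies in one of the open subsets $\{F>r/2\}$ and $\{F<r\}$ of $P$. By \eqref{eq:alternative} the simplices of the first kind lie in $A^R$, and we discard them. What remains is a relative cycle in the same class, contained in $\{F<r\}$.

If $F(x)<r=h(r^2)$, then all $E_j(x)<r^2$, so all petals of $x$ are shorter than $r$. Move every point of $x$ to $x(o)$ along the unique minimizing geodesic. This deformation of $\{F<r\}$ in $M^R$ is continuous by the choice of $r$, and it is admissible because $r<\delta$. It ends in the constant flowers. Hence the class of $z$ is in the image of $H_*(M,A)$.
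\end{proof}

This completes the proofs of Theorems~\ref{thm:general} and~\ref{thm:main}.

\end{document}
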